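\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{THE 2-BODY CORRELATION FUNCTION IN A GINZBURG-LANDAU INTERFACE:\\
A CONVERGENT APPROXIMATION WITH AN ERROR BOUND}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The density correlation functions in a low-temperature Ginzburg-Landau
interface are proved to be those of the mean-field profile displaced by a
Gaussian capillary wave field, up to an error that vanishes with the temperature.
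The structure factor of the interface is obtained with a small relative error at
every wavevector. The bounds hold in a thick slab of arbitrary lateral size,
including in fields so weak that the harmonic and one-loop approximations fail.
The zero-eigenstate term is evaluated in one and three dimensions.
\end{abstract}

\section{Introduction}

In the harmonic theory of an interface, the density-density correlation function
is a sum over the eigenstates of the second variation of the Hamiltonian
\cite{zit}. In dimension $D\le3$ the term belonging to the translation mode
diverges when the pinning field is removed. Ispolatov \cite{isp} argued that the
fourth-order terms must keep this contribution finite, and estimated it by
decoupling the translation mode from the other eigenstates. He obtained a finite
variance in one dimension, and a lateral $K_0$ decay with a self-generated mass in
three. No estimate of the error of the decoupling was given.

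A different finite answer comes from the capillary wave model
\cite{bls,weeks,bw}. In its convolution form \cite{jas,mm} one postulates that an
intrinsic profile is displaced by a Gaussian height $Z_x$. For the Ginzburg-Landau
profile this gives
\begin{equation}\label{conv}
g(x,z;x',z')\approx{\rm Cov}\big[\tanh(z-Z_x),\,\tanh(z'-Z_{x'})\big].
\end{equation}
One-loop calculations \cite{jr,km} support this picture, but they apply only while
the capillary width $W$ is small compared with the intrinsic width. The structure
factor is known at all wavevectors in mean-field theory \cite{pre}.

Rigorous work on the Ginzburg-Landau measure describes the low-temperature kink in
one dimension \cite{bbb,web,oww}. In higher dimensions it gives concentration near
the energy minimizers when the domain does not grow too fast \cite{erb}. For a
different system, the tilted interface of the 3D Ising model, a Gaussian free
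field limit with non-explicit constants has recently been proved \cite{ll}. To our
knowledge, Eq.~(\ref{conv}) has not been derived from the Ginzburg-Landau
functional in three dimensions.

Here we prove Eq.~(\ref{conv}), and its analog for any number of points, with an
error bound. No term of the Hamiltonian is dropped. The system is a slab whose
thickness grows as a power of $1/T$, and whose lateral size is arbitrary. The width
$W$ may be comparable to the intrinsic width or much larger. In three dimensions
this corresponds to capillary lengths exponentially large in $1/T$. We find that
the zero-eigenstate term is finite, as anticipated in \cite{isp}, but that in this
limit it has neither the size nor the range predicted there.

The argument rests on the first-order equation $\rho'=1-\rho^2$ obeyed by every
translate of the kink. Because of this equation, the shear force between
neighboring columns of the system is nearly the lateral gradient of a cubic
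functional of the density. We bound the remainder at all wavelengths by an infrared
bound for nonlinear observables. What is left is a closed linear equation for the
height.

The model and the general inequalities are given in Section II. In Section III we
prove the main results and evaluate them in one dimension. Section IV treats three
dimensions.

\section{Formalism}

Let $D=d+1$ with $d=0,1$ or $2$. The lateral position $x$ runs over a periodic
square lattice of spacing $b$ with $M$ sites per side, where $M\ge4$ is a power of
$2$. We put $L=Mb$ and $N=M^d$. For $d=0$ there is one site and there are no bonds.

Each site carries a \emph{column} $\rho_x(z)$. An interface is imposed by the
antiperiodic condition $\rho_x(z+\ell)=-\rho_x(z)$. With $q=\pi/\ell$, the columns
belong to the space $E$ spanned by $\cos jqz$ and $\sin jqz$ with $j$ odd and
$0<jq\le Q$. Its dimension is $n\approx\ell Q/\pi$. Thus $b$ and $1/Q$ are the
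short-distance cutoffs, and translations in $z$ act exactly on $E$. We write
$(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of
$L^2(-\ell/2,\ell/2)$, and $\Pi$ for the projection on $E$.

The Hamiltonian is
\begin{equation}\label{ham}
H=\sum_x\big[U(\rho_x)-\lambda(w,\rho_x)\big]
+\frac1{2b^2}\sum_{\langle xy\rangle}\|\rho_x-\rho_y\|^2,
\qquad U(\rho)=\tfrac12\|\rho'\|^2+\tfrac12\|1-\rho^2\|^2 .
\end{equation}
Here $w(z)=q^{-1}\sin qz$, so near $z=0$ the field acts as gravity of strength
$\lambda$. Averages $\av{\cdot}$ are taken with the weight $e^{-H/\theta}$ on
$E^N$, where $\theta=T/b^d$. The normalization of \cite{isp} corresponds to
$T=1/2$.

Let $\eps$ be minus the lattice Laplacian, with eigenvalues
$\eps(k)=4b^{-2}\sum_i\sin^2(k_ib/2)$, and write $f\cdot f'=\sum_xf_xf'_x$. The
mean-field surface tension is $\tau=4/3$. The capillary wave field $Z_x$ is the
centered Gaussian field with covariance
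\begin{equation}\label{gam}
\E\, Z_0Z_x=\Gamma(x)=\frac T{L^d}\sum_k\frac{e^{ikx}}{\tau\eps(k)+2\lambda},
\qquad W^2=\Gamma(0).
\end{equation}
Throughout we assume that
\begin{equation}\label{ass}
\begin{gathered}
\ell\ge\ell_0,\qquad b\le1,\qquad Q\ge\sqrt\ell,\qquad 0<\lambda\le\ell^{-4},\\
\theta\, n\ln(n/b)\le\ell^{-2},\qquad \eta\equiv(1+W^2)/\ell\le1 .
\end{gathered}
\end{equation}
The number $\ell_0$ and the positive constants $C,c$ below are absolute, and
$\ell_0$ is large enough that $n\ge\max(\ell,Q)$. The small parameter of the theory
is $\eta$.

For example, for small $T$ one may take $\ell=T^{-1/5}$, $Q=T^{-1/10}$ and
$T^{1/10}\le b\le1$. Then every $L$ and every $\lambda\le T^{4/5}$ with
$1+W^2\le T^{-1/5}$ is allowed. The slab thus becomes infinitely thick as $T\to0$,
and both cutoffs may be removed in the same limit.

We use three general facts. The first is integration by parts. If $V$ is a
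divergence-free polynomial vector field on $E^N$, then for smooth $F$ of polynomial
growth
\begin{equation}\label{ibp}
\av{F\;VH}=\theta\av{VF}.
\end{equation}

The second is the chessboard estimate \cite{fils,bis}. The weight of a bond is
$\exp(-\|\rho-\sigma\|^2/2\kappa)$, with $\kappa=\theta b^2$. This kernel is
positive definite, so the measure is reflection positive in planes between sites.
Tile the lattice by blocks of $R^d$ sites, where $R\le M$ is a power of $2$. If
$F\ge0$ is a symmetric function of $R^d$ columns and $F_B$ is its value on the
block $B$, then
\begin{equation}\label{chess}
\av{F_B}\le\Big\langle\prod_{B'}F_{B'}\Big\rangle^{R^d/N}.
\end{equation}

The third extends the infrared bound of Fr\"ohlich, Simon and Spencer \cite{fss}
to nonlinear observables.

\begin{lemma}\label{ir}
Let $\Theta(\rho,\sigma)=-\Theta(\sigma,\rho)$ be a real polynomial on $E\times E$.
Let $e$ be a lattice step along one axis and put
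$\Theta_x=\Theta(\rho_x,\rho_{x+e})$. For all numbers $a_x$,
\begin{equation}\label{irb}
\Big\langle\Big|\sum_xa_x\Theta_x\Big|^2\Big\rangle\le\gamma\sum_x|a_x|^2,\qquad
\gamma=-\sum_{m\ge1}\frac{\kappa^m}{m!}
\av{\partial_\rho^m\Theta\cdot\partial_\sigma^m\Theta}.
\end{equation}
In $\gamma$ the two tensors are fully contracted and evaluated on one bond.
\end{lemma}

\begin{proof}
By translation invariance it suffices to take $a_x=e^{ikx}$. Let $e$ point along
the first axis, and let $\varphi_j$ denote all the columns of the slice $x_1=jb$.
Then
\[
\sum_xa_x\Theta_x=\sum_je^{ij\omega}P_j,\qquad
P_j=P(\varphi_j,\varphi_{j+1}),\qquad \omega=k_1b,
\]
where $P$ is a complex antisymmetric polynomial.

Introduce one boson for each coordinate of a slice, with
$[A_i,A_j^\dagger]=\kappa\delta_{ij}$. For real $\varphi$ let $|\varphi\rangle$ be
the normalized coherent state with $A|\varphi\rangle=\varphi|\varphi\rangle$. The
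overlap $\langle\varphi|\varphi'\rangle=\exp(-|\varphi-\varphi'|^2/2\kappa)$ is
exactly the weight of the bonds between two slices. The partition function is
therefore $\mathcal Z=\Tr\cT^M$, with the positive operator
\[
\cT=\int e^{-H_{\rm slice}(\varphi)/\theta}\,
|\varphi\rangle\langle\varphi|\,d\varphi .
\]
All traces below converge, because the weight in $\cT$ decays faster than any
power.

The normal-ordered operator $\hat P={:}P(A^\dagger,A){:}$ has matrix elements
$P(\varphi,\varphi')\langle\varphi|\varphi'\rangle$. By antisymmetry, the operator
associated with the complex conjugate $\bar P$ is $-\hat P^\dagger$. Define
\[
c_j=\mathcal Z^{-1}\Tr\big(\hat P^\dagger\cT^j\hat P\,\cT^{M-j}\big),
\qquad0\le j\le M .
\]
Then $\av{\bar P_0P_j}=-c_j$ for $0<j<M$. By Wick's theorem, the normal symbol of
$-\hat P^\dagger\hat P$ is
\[
|P|^2+\sum_{m\ge1}\frac{\kappa^m}{m!}\,
\partial_{\varphi'}^m\bar P\cdot\partial_\varphi^mP .
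\]
Only terms from the same bond contract, so $\av{|P_0|^2}=M^{d-1}\gamma-c_0$. The
same calculation for $\hat P\hat P^\dagger$ gives $c_M=c_0$. Hence
\begin{equation}\label{trap}
\Big\langle\Big|\sum_xe^{ikx}\Theta_x\Big|^2\Big\rangle
=N\gamma-M\,\re{\sum_{j=0}^{M}}{}''\,e^{ij\omega}c_j ,
\end{equation}
where the double prime means that the two end terms have weight $1/2$.

In an eigenbasis of $\cT$, $c_j$ is a sum of terms $\nu^j\mu^{M-j}$ with
$\mu,\nu\ge0$ and nonnegative coefficients. Since $e^{iM\omega}=1$,
\[
\re{\sum_{j=0}^{M}}{}''\,e^{ij\omega}\nu^j\mu^{M-j}
=\frac{(\mu^M-\nu^M)(\mu^2-\nu^2)}{2\,|\mu-\nu e^{i\omega}|^2}\ge0 .
\]
If the denominator vanishes, the sum equals $M\mu^M\ge0$. So (\ref{trap}) is at
most $N\gamma$.
\end{proof}

For $\Theta=(\phi,\sigma-\rho)$ one has $\gamma=\kappa\|\Pi\phi\|^2$. Summing over
the axes, or over an orthonormal basis of $E$, gives
\begin{equation}\label{lin}
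\frac{\eps(k)}N\Big\langle\Big|\sum_xe^{ikx}(\phi,\rho_x)\Big|^2\Big\rangle
\le2\theta\|\phi\|^2,\qquad
\av{\|\rho_x-\rho_{x+e}\|^2}\le\kappa n\le\ell^{-2}.
\end{equation}

\section{Ginzburg-Landau Hamiltonian}

We first show that a typical column is a kink. Write $\rho^h(z)=\tanh(z-h)$ and
$G(r)=r-r^3/3$. The following estimate is a quantitative form of the usual
completion of the square \cite{bog}.

\begin{lemma}\label{kink}
Fix $K\ge0$ and let $\ell$ be large, depending on $K$. Then $U\ge\tau-\ell^{-2}$ on
$E$. If $U(\rho)\le\tau+K\ell^{-2}$, there is $h\in(-\ell,\ell]$ such that
\begin{equation}\label{near}
\|\rho-\rho^h\|_{H^1(h-\ell/2,\,h+\ell/2)}\le C_K/\ell .
\end{equation}
\end{lemma}

\begin{proof}
Suppose $U(\rho)\le\tau+K\ell^{-2}\le2$. Let $|1-\rho^2|$ take its minimum $\mu$ at
$z_1$, so that $\mu^2\le4/\ell$. By antiperiodicity we may assume
$r=\rho(z_1)\ge0$. We work on $I=[z_1-\ell,z_1]$ and put $\zeta=\rho'-1+\rho^2$.
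Then
\[
U=\tfrac12\|\zeta\|_I^2+2G(r),\qquad
\tau-2G(r)=\tfrac23(1-r)^2(2+r)\le2\mu^2 .
\]
It follows that
\begin{equation}\label{zeta}
\|\zeta\|_I^2\le2(U-\tau)+4\mu^2 ,
\end{equation}
which is small.

The function $\rho$ has a zero $h\in I$. The difference $\psi=\rho-\rho^h$ solves
$\psi'=-(2\rho^h+\psi)\psi+\zeta$ with $\psi(h)=0$. Integrating away from $h$ in
either direction, as long as $|\psi|\le1$, we get
\[
|\psi(z)|\le4\int_Ie^{-|z-y|}|\zeta(y)|\,dy .
\]
Since $\|\zeta\|_I$ is small, $|\psi|$ never reaches $1$. Therefore
$\sup_I|\psi|+\|\psi\|_{H^1(I)}\le C\|\zeta\|_I$.

Now average $(1-\rho^2)^2$ over a quarter of $I$ that lies at distance at least
$\ell/4$ from $h$. This gives $\mu^2\le C\|\zeta\|_I^2/\ell+Ce^{-\ell}$. Inserting
it in (\ref{zeta}), we find $\|\zeta\|_I^2\le4(U-\tau)+Ce^{-\ell}$. This proves the
lower bound on $U$, and shows that $\mu$ and $\|\psi\|_{H^1(I)}$ are
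$O(1/\ell)$.

It remains to center the interval. Suppose $z_1<h+\ell/2$; the other case is
symmetric. On $[z_1,h+\ell/2]$ the function $\rho(z)=-\rho(z-\ell)$ is within
$O(1/\ell)$ of $1$ in $H^1$. So is $\rho^h$, because
$1-\rho^h(z_1)\le\mu+|\psi(z_1)|$. Finally $h$ is reduced modulo the period
$2\ell$.
\end{proof}

\begin{lemma}\label{good}
There is an absolute constant $K$ such that, for all $v\ge0$,
\begin{equation}\label{tail}
{\rm Prob}\big[U(\rho_x)>\tau+K\ell^{-2}+v\big]\le e^{-n-v}.
\end{equation}
\end{lemma}

\begin{proof}
Apply (\ref{chess}) with $R=1$, and drop the bond energies in the numerator:
\begin{equation}\label{ratio}
\av{e^{(U-\tau)/2\theta}}\le
\frac{\int_E\exp\{[-(U-\tau)/2+\lambda(w,\rho)]/\theta\}\,d\rho}
{\big[\int_{E^N}e^{-(H-N\tau)/\theta}\big]^{1/N}} .
\end{equation}
We have $\|\rho\|^2\le2\ell+U$, and hence
$\lambda|(w,\rho)|\le\ell^{-3}(3\ell+U)$. Put $\tilde U=U-\tau+\ell^{-2}\ge0$. The
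exponent in the numerator is at most
\[
\frac C{\theta\ell^2}-\frac{\tilde U}{4\theta}
\le\frac C{\theta\ell^2}+2\ell+2-\|\rho\|^2 .
\]
Since $\ell\le n\le1/(\theta\ell^2)$, the numerator is at most
$\exp(C/\theta\ell^2)$.

For the denominator, modify $\tanh z$ smoothly within distance $2$ of $\pm\ell/2$,
so that it equals $\pm1$ near these points. The resulting antiperiodic function
$\rho_*$ has $U(\rho_*)\le\tau+Ce^{-\ell}$. Its fifth derivative is bounded in
$L^2$, so $\|\rho_*-\Pi\rho_*\|_{H^1}\le CQ^{-4}\le C\ell^{-2}$. Restrict every
column to the $L^2$ ball of radius $r=b/(Q\ell^2)$ about $\Pi\rho_*$. Since $U$ is
uniformly Lipschitz in $H^1$ near $\rho_*$, we have $H\le N(\tau+C\ell^{-2})$ there.
Each ball has volume at least $(r/\sqrt n)^n\ge\exp[-4n\ln(n/b)]$. By (\ref{ass}),
the denominator is at least $\exp(-C/\theta\ell^2)$.

Thus (\ref{ratio}) is at most $\exp(C/\theta\ell^2)$. Markov's inequality gives
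(\ref{tail}) with $K=2C+2$.
\end{proof}

Call a column \emph{good} if $U\le\tau+K\ell^{-2}$. A good column satisfies
(\ref{near}), so it is uniformly bounded. Each local quantity estimated below is
bounded by a polynomial in $n$ and in the energies $U$ of the columns involved. By
(\ref{tail}), the event that one of these columns is not good contributes at most
$Cn^Ce^{-n/2}\le C\ell^{-2}$ to its average. We use this without further comment.

Next we locate the kink. Let $\chi=w'=\cos qz$ and define
\begin{equation}\label{spin}
u=-\tfrac12(\chi,\rho),\qquad t=\tfrac12(\chi,\rho'),\qquad
s=t+iqu=-\frac{iq}2\int e^{iqz}\rho\,dz .
\end{equation}
The variable $u$ is the height of the Gibbs dividing surface, measured with the
smooth window $\chi$. The complex number $s$ behaves as a planar spin: shifting a
column by $a$ multiplies $s$ by $e^{iqa}$. The field energy of a column is
$-2\lambda q^{-2}t$.

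The last integrand in (\ref{spin}) has period $\ell$, so for a good column we may
integrate over the interval in (\ref{near}). After an integration by parts, the
kink contributes $\frac12\int e^{iqz}\sech^2(z-h)\,dz=e^{iqh}+O(\ell^{-2})$. The
remainder contributes $O(\ell^{-3/2})$. Thus
\begin{equation}\label{sh}
s=e^{iqh}+O(\ell^{-3/2}).
\end{equation}

\begin{lemma}\label{pin}
We have $\av{(1-\cos qh)^2\,1_{\rm good}}\le C\eta$, and hence
$\av{(1-t)^2}\le C\eta$.
\end{lemma}

\begin{proof}
Let $R\le M$ be the largest power of $2$ with $Rb\le\lambda^{-1/2}$. Let $\bar s$
be the mean of $s$ over the block that contains $x$. For $x,y$ in one block,
\[
|1-e^{ik(x-y)}|^2\le\min\big(4,\,2\eps(k)/\lambda\big)
\le\frac{C\eps(k)}{\tau\eps(k)+2\lambda}.
\]
The test function that defines $s$ has squared norm $\pi^2/4\ell$. So (\ref{lin})
gives $\av{|s_x-\bar s|^2}\le CW^2/\ell$. By (\ref{sh}), the distance
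$\delta=|\bar s-e^{iqh_x}|$ obeys $\av{\delta^21_{\rm good}}\le C\eta$.

We also have
\begin{equation}\label{wlow}
W^2\ge c\,\theta/(\lambda R^d).
\end{equation}
If $R=M$, this is the $k=0$ term of (\ref{gam}). Otherwise
$Rb>\lambda^{-1/2}/2$, and at least $(M/R)^d$ wavevectors have
$\eps(k)\le C\lambda$.

Put $J=\lceil\eta^{-1/4}\rceil+2$ and $\alpha=\pi/J$. For $2\le j<J$ let $E_j$ be
the event that $|\bar s|\ge1/2$ and $j\alpha\le\arg\bar s\le(j+1)\alpha$. Suppose
$E_j$ occurs in every block, and shift all columns by $-j\alpha/q$. The shift
preserves the volume element and all terms of $H$ except the field energy. In each
block it raises $\re\bar s$ by at least
$(\cos\alpha-\cos2\alpha)/2\ge c\alpha^2$. By (\ref{chess}) and (\ref{wlow}),
\[
{\rm Prob}[E_j]\le\exp\big(-c\lambda\ell^2R^d\alpha^2/\theta\big)
\le\exp\big(-c\,\ell^2\alpha^2/W^2\big)\le e^{-c\ell}.
\]
The complex conjugate events obey the same bound. Since $J\le C\ell^{1/4}$, all
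these events together have probability at most $C/\ell$.

If none of them occurs, then either $|\bar s|<1/2$, which forces $\delta>1/2$, or
$|\arg\bar s|\le2\alpha$. In both cases $1-\cos qh\le4\delta+2\alpha^2$. Squaring
and averaging proves the lemma.
\end{proof}

We now derive the equation for the height. Following Mermin \cite{mer} and Wertheim
\cite{wer}, displace each column by its own amount, $\delta\rho_x=-f_x\rho_x'$.
This leaves $U$ unchanged, and the variation of $H$ is
\begin{equation}\label{shear}
b^{-2}\sum_{\langle xy\rangle}(f_y-f_x)(\rho_x,\rho_y')+2\lambda\,f\cdot u .
\end{equation}
Define a second height, cubic in the density, and split the shear force as
follows:
\begin{equation}\label{split}
\tilde u(\rho)=-\frac1\tau\int\chi\,G(\rho)\,dz,\qquad
(\rho,\sigma')=\tau\big[\tilde u(\sigma)-\tilde u(\rho)\big]+\Theta(\rho,\sigma).
\end{equation}
Then (\ref{shear}) equals $\tau\,\eps f\cdot\tilde u+2\lambda f\cdot u+\mathcal R_f$,
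where
\[
\mathcal R_f=b^{-2}\sum_{\langle xy\rangle}(f_y-f_x)\,\Theta(\rho_x,\rho_y).
\]

\begin{lemma}\label{rem}
For every real $f$, $\av{\mathcal R_f^2}\le C\eta\,\theta\;f\cdot\eps f$.
\end{lemma}

\begin{proof}
The polynomial $\Theta$ is antisymmetric. By Lemma \ref{ir}, applied along each
axis, it suffices to show that $\gamma\le C\kappa\eta$. The first derivatives are
\[
\partial_\rho\Theta=\Pi\big[\sigma'-\chi(1-\rho^2)\big],\qquad
\partial_\sigma\Theta=-\Pi\big[\rho'-\chi(1-\sigma^2)\big].
\]
For good columns we use (\ref{near}), the equation $(\rho^h)'=1-(\rho^h)^2$, and the
bound $|1-\chi(z)|\le1-\cos qh+q|z-h|$. They give
\[
\|\rho'-\chi(1-\sigma^2)\|\le C\big(1-\cos qh+\ell^{-1}+\|\rho-\sigma\|\big),
\]
where $h$ is the position of the kink in $\rho$. The same holds with $\rho$ and
$\sigma$ exchanged. By Lemma \ref{pin} and (\ref{lin}), the $m=1$ term of $\gamma$
is at most $C\kappa\eta$.

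Let $e_i$ be the orthonormal trigonometric basis of $E$, for which
$\sum_ie_i^2=n/\ell$. The second derivatives in $\rho$ are $2\int\chi\rho\,e_ie_j$,
and their squares sum to at most $4n\sup\rho^2$. The third derivatives are
$2\int\chi\,e_ie_je_l$, and their squares sum to at most
$4\sum_{ij}\|e_ie_j\|^2=4n^2/\ell$. The derivatives in $\sigma$ obey the same
bounds. The $m=2,3$ terms of $\gamma$ are therefore at most
$C\kappa[\kappa n+(\kappa n)^2]\le C\kappa\ell^{-2}$. There are no further terms.
\end{proof}

The cubic height can be eliminated exactly. Indeed,
$u-\tilde u=\frac14\int\chi\rho(1-\rho^2)\,dz$ is proportional to the force exerted
by the quartic potential. Let $Y_x$ be the variation of $H$ under
$\delta\rho_x=\chi$. Since $\chi''=-q^2\chi$ and $(w,\chi)=0$,
\[
Y=-2(q^2+\eps)u-8(u-\tilde u),\qquad\text{that is,}\qquad
\tilde u=u+\tfrac14(q^2+\eps)u+\tfrac18Y .
\]
We cancel the term containing $Y$ by using the divergence-free vector field
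\[
V_f:\quad\delta\rho_x=-f_x\rho_x'-\tfrac16(\eps f)_x\,\chi .
\]
Then $V_fH=f\cdot\cL u+\mathcal R_f$, where
$\cL=\tau\eps\,[1+(q^2+\eps)/4]+2\lambda$. Equation (\ref{ibp}) becomes the exact
identity
\begin{equation}\label{main}
\av{F\;f\cdot\cL u}=\theta\av{V_fF}-\av{F\,\mathcal R_f},\qquad
V_fu_x=f_xt_x+\frac\ell{24}(\eps f)_x .
\end{equation}
Both of our main results follow from it.

\begin{theorem}\label{sf}
Under (\ref{ass}), the structure factor $S(k)=b^d\sum_xe^{ikx}\av{u_0u_x}$ satisfies
\begin{equation}\label{sk}
S(k)=\frac{T\,[1+\ell\eps(k)/24]}{\tau\eps(k)\,[1+\eps(k)/4]+2\lambda}\,
\big[1+O(\eta^{1/2})\big]
\end{equation}
for every $k$, with an absolute constant in the error term.
\end{theorem}

\begin{proof}
In (\ref{main}) take $f_x=e^{ikx}$ and $F=\sum_xe^{-ikx}u_x$. Apply Lemma \ref{rem}
to the real and imaginary parts of $f$. The Schwarz inequality gives
\[
\big|\cL S-T(\av t+\ell\eps/24)\big|\le C(\eta\,T\eps S)^{1/2}.
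\]
By Lemma \ref{pin}, $\av t=1+O(\eta^{1/2})$. Since $\cL\ge\eps$, the ratio
$y=\cL S/[T(1+\ell\eps/24)]$ satisfies $|y-1|\le C\eta^{1/2}(1+\sqrt y)$. So $y$ is
bounded and $y=1+O(\eta^{1/2})$. Omitting $q^2$ from $\cL$ causes a relative error
$O(\ell^{-2})$.
\end{proof}

For $\lambda\ll\eps(k)$, Eq.~(\ref{sk}) is a bulk term plus a capillary term with
the tension $\tau[1+\eps(k)/4]$. This is the form found in mean-field theory in
\cite{pre}. Theorem \ref{sf} shows that it survives when fluctuations have
broadened the profile far beyond its mean-field width.

\begin{theorem}\label{cf}
Under (\ref{ass}), for any $p$ points $(x_j,z_j)$ with $|z_j|\le\ell/4$,
\begin{equation}\label{res}
\Big|\Big\langle\prod_{j=1}^p\rho_{x_j}(z_j)\Big\rangle
-\E\prod_{j=1}^p\tanh(z_j-Z_{x_j})\Big|\le C_p\,\Delta,\qquad
\Delta=\min\big\{(1+W^2)\,\eta^{1/2},\ \eta^{1/6}\big\}.
\end{equation}
The constant depends only on $p$. In particular, Eq.~(\ref{conv}) holds with error
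$O(\Delta)$ at all lateral separations.
\end{theorem}

\begin{proof}
We first replace $\rho_x(z)$ by $\tanh(z-u_x)$. By Lemmas \ref{good} and \ref{pin},
a column is good and has $|h|\le\ell/4$, except with probability $C\eta$. In that
case (\ref{near}) gives $|\rho(z)-\tanh(z-h)|\le C/\ell$ for $|z|\le\ell/4$. From
(\ref{sh}) we get $|h|\le C(1+|u|)$ and
$|u-h|\le C\ell^{-1/2}+C|h|^3/\ell^2$. Therefore
\[
\min(1,|u-h|)^2\le C/\ell+C\big(|h|^3/\ell^2\big)^{2/3}\le C(1+u^2)/\ell .
\]
Theorem \ref{sf} gives $\av{u^2}\le C(1+W^2)$. The replacement thus changes the
average in (\ref{res}) by at most $C_p\eta^{1/2}$.

Next we compare $u$ with $Z$ by Stein's method \cite{stein}. In (\ref{main}) take
$f=\cL^{-1}\delta_x$. With $\cL_0=\tau\eps+2\lambda$ we have
\[
0\le\cL_0^{-1}-\cL^{-1}\le\tfrac14q^2\cL_0^{-1}+1/(4\tau).
\]
Summation over $k$ then gives
\[
|\theta f_y-\Gamma(x-y)|\le C\eta,\qquad
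\theta\ell\,|(\eps f)_y|\le C\eta,\qquad\theta\,f\cdot\eps f\le W^2 .
\]
For a function $F$ of $u=(u_{x_1},\dots,u_{x_p})$, Lemmas \ref{pin} and \ref{rem}
now yield
\begin{equation}\label{st}
\Big|\av{u_xF}-\sum_j\Gamma(x-x_j)\av{\partial_jF}\Big|
\le C_p\,\eta^{1/2}\big[(1+W^2)\sup|\nabla F|+W\sup|F|\big].
\end{equation}
For the Gaussian field the left side vanishes.

Take $Z$ independent of $u$, and differentiate the mean of
$\Phi(\sqrt v\,u+\sqrt{1-v}\,Z)$ with respect to $v\in(0,1)$. Use (\ref{st}) for the
terms containing $u$, and its Gaussian version for those containing $Z$. The terms
with $\Gamma$ cancel, and the error carries the integrable factor $v^{-1/2}$. Hence
\begin{equation}\label{cmp}
|\av{\Phi(u)}-\E\,\Phi(Z)|\le C_p\,\eta^{1/2}
\big[(1+W^2)\sup|\nabla^2\Phi|+W\sup|\nabla\Phi|\big].
\end{equation}
Choosing $\Phi=\prod_j\tanh(z_j-u_{x_j})$ proves the bound $(1+W^2)\eta^{1/2}$. This
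implies the bound $\eta^{1/6}$ when $W\le\eta^{-1/6}$.

For larger $W$ put $B=\eta^{1/6}W>1$, and use
$|\tanh y-\tanh(y/B)|\le\sech(y/B)$. For $\sech[(z_j-u_{x_j})/B]$, and for the
product of the functions $\tanh[(z_j-u_{x_j})/B]$, the right side of (\ref{cmp}) is
$O(\eta^{1/6})$. Finally, $\E\sech[(z-Z_x)/B]\le CB/W=C\eta^{1/6}$.
\end{proof}

The error $\Delta$ tends to zero whenever $(1+W^2)/\ell$ does. For the example given
after (\ref{ass}), it is $O(T^{1/10})$ at bounded $W$.

We can now evaluate the zero-eigenstate term. The normalized eigenstate is
$\phi_0=(\sqrt3/2)\sech^2z$, and its amplitude is
$a_0(x)=\int\phi_0\,\rho_x\,dz$. Subtracting the mean-field profile does not change
$a_0$, by parity, and the region $|z|>\ell/4$ contributes an exponentially small
amount. The substitution $y=\tanh z$ gives
\[
\Psi(h)\equiv\int_{-\infty}^\infty\phi_0(z)\tanh(z+h)\,dz
=\sqrt3\,\Big(\coth h-\frac h{\sinh^2h}\Big).
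\]
Theorem \ref{cf} therefore implies
\begin{equation}\label{zero}
\av{a_0(0)\,a_0(x)}=\E\,\Psi(Z_0)\Psi(Z_x)+O(\Delta).
\end{equation}

In one dimension $W^2=T/2\lambda$, and
\begin{equation}\label{oned}
\av{a_0^2}=\frac3{\sqrt{2\pi}\,W}\int_{-\infty}^\infty
\Big(\coth h-\frac h{\sinh^2h}\Big)^2e^{-h^2/2W^2}dh+O(\Delta).
\end{equation}
For small $W$ the main term reduces to the harmonic value $\tau W^2$. It increases
with $W$ and saturates at $3$ instead of diverging.

For comparison, restore the temperature in the scheme of \cite{isp}. The
coefficient of $a_0^4$ in the exponent is then proportional to $1/T$, so the scheme
gives $\av{a_0^2}=O(\sqrt T)$ however weak the field is. The true limit at fixed
$W$ is the positive number (\ref{oned}). The quartic cost of $a_0$ is canceled by
the other eigenstates, which adjust so as to complete a translation of the kink.

\section{3D Calculation}

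For $d=2$, define the capillary length $\xi=(\tau/2\lambda)^{1/2}$. Our bounds do
not depend on $L$ except through $W$, so we may let $L\to\infty$. The standard
asymptotics of the lattice Green function (\ref{gam}) are
\begin{equation}\label{k0}
W^2=\frac{3T}{8\pi}\Big[\ln\frac\xi b+O(1)\Big],\qquad
\Gamma(x)\simeq\frac{3T}{8\pi}K_0(|x|/\xi)\quad(b\ll|x|\lesssim\xi).
\end{equation}
By Theorem \ref{cf}, with $\varrho=\Gamma(x)/W^2$ and $x\ne0$,
\begin{equation}\label{threed}
\begin{split}
\av{\rho_0(z)\rho_x(z')}={}&\iint
\frac{dh\,dh'}{2\pi W^2\sqrt{1-\varrho^2}}\,
\exp\Big[-\frac{h^2-2\varrho hh'+h'^2}{2W^2(1-\varrho^2)}\Big]\\
&\times\tanh(z-h)\tanh(z'-h')+O(\Delta).
\end{split}
\end{equation}
The correlation function $g$ is obtained by subtracting the same integral at
$\varrho=0$.

The harmonic theory fails once $T\ln(1/\lambda)$ is of order one. To examine this
regime, take the example given after (\ref{ass}) and set
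\[
\lambda=e^{-\Lambda/T},\qquad|x|\sim\xi^{\beta},\qquad \Lambda>0,\quad 0<\beta<1 .
\]
As $T\to0$, Eq.~(\ref{k0}) gives
\begin{equation}\label{lim}
W^2\to\frac{3\Lambda}{16\pi},\qquad\varrho\to1-\beta,\qquad\Delta\to0 .
\end{equation}
Equations (\ref{threed}) and (\ref{lim}) determine the exact limit of the
correlation function for every $\Lambda$.

We may also let $\Lambda\to\infty$ with $\Lambda T^{1/5}\to0$. Then $\Psi(Z)$ may be
replaced by $\sqrt3\,{\rm sgn}\,Z$ in (\ref{zero}). The arcsine formula for the
signs of two Gaussian variables gives
\begin{equation}\label{arc}
\av{a_0(0)\,a_0(x)}\to\frac6\pi\arcsin(1-\beta).
\end{equation}

For fixed or growing $\Lambda$, the zero-eigenstate term thus remains of order one
at distances exponentially large in $1/T$. (For fixed $\Lambda$, positivity of the
limit follows by expanding $\Psi$ in Hermite polynomials.) In \cite{isp} the same
term decays with a mass generated by the quartic coupling, which is a power of $T$
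once the temperature is restored. No such mass is generated. Correspondingly,
Theorem \ref{sf} gives $S(0)=(T/2\lambda)[1+O(\eta^{1/2})]$, and $S(k)$ crosses over
to its $k^{-2}$ form at $|k|\sim1/\xi$.

\section{Conclusion}

We have derived the convolution formula for the density correlation functions from
the Ginzburg-Landau functional in one, two and three dimensions. Its error is
bounded uniformly in the lateral size and in the separation of the points. We have
also determined the structure factor, with a small relative error at every
wavevector. The zero-eigenstate term is given by Eq.~(\ref{zero}). It is bounded by
$3+O(\Delta)$, and its range is set by the capillary length.

The results are asymptotic as $T\to0$, and they give no numerical estimate at the
value $T=1/2$ used in \cite{isp}. The error in Theorem \ref{cf} is absolute, so that
theorem does not resolve terms of order $T$. The thickness of the slab and the
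inverse cutoff lengths may grow only as powers of $1/T$. The width must satisfy
$W^2\ll\ell$, so the field cannot be removed entirely at fixed $T$. An infinitely
thick system at fixed temperature is not covered by this method, because bulk
fluctuations contribute to the constant $\gamma$ in proportion to the thickness.

\end{document}
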